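\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ER}{\mathrm{Exp}_{\R}}
\newcommand{\EN}{\mathrm{Exp}_{\omega}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\cat}{{}^\frown}
\newcommand{\rest}{{\restriction}}

\title{The Real and Integer Exponents of Metrizable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{real exponent}, $\ER(X)$, and the \emph{integer exponent}, $\EN(X)$, of a space $X$ are the least cardinals $\kappa$ such that $X$ embeds as a closed subspace of $\R^\kappa$, respectively $\omega^\kappa$. An exponent is $\infty$ if there is no such cardinal. Always $\ER(X)\le\EN(X)$.

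It is shown that (1) in \textsc{ZFC} there is a completely metrizable space $X$ with $\ER(X)=\beth_{\omega\cdot\omega}<\EN(X)<\infty$, and (2) consistently there is a completely metrizable space $K$ with $\ER(K)=\aleph_1$ and $\EN(K)=2^{\aleph_1}$, where $2^{\aleph_1}$ can be arbitrarily large.

Neither space is locally compact. This answers a question of van Douwen from 1984.
\end{abstract}

\section{Introduction}

A closed embedding of a space $X$ in a power of the real line is a family of continuous functions which determines the topology of $X$ and detects every way of leaving $X$. If $X$ is zero-dimensional, meaning that it has a base of clopen sets, then one can try to use only integer valued functions. When this is possible, \emph{can it be done without using more functions?} To be precise, for spaces $X$ and $E$ (all spaces are Tychonoff) the \emph{exponent} $\mathrm{Exp}_E(X)$ is the least $\kappa$ such that $X$ is homeomorphic to a closed subspace of $E^\kappa$, or $\infty$ if there is none; see Mr\'owka \cite{Mr68}. Thus $X$ is realcompact when $\ER(X)<\infty$, and \emph{$\N$-compact} when $\EN(X)<\infty$. Since $\omega$ is closed in $\R$ we have $\ER(X)\le\EN(X)$. In this paper we show that the inequality can be strict for an $\N$-compact, completely metrizable space.

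Van Douwen \cite[Question~8.17]{vD} asked for a space, not locally compact and preferably metrizable, with $\ER(X)<\EN(X)<\infty$; see also Vaughan's survey \cite{Vau}. We know of no earlier example, metrizable or not, even under additional axioms. There is a good deal of work on the exponents taken separately. Mycielski \cite{My} computed them for many discrete spaces. Mr\'owka \cite{Mr00} constructed, under \textsc{GCH} and for most weights, realcompact spaces whose real exponent exceeds their weight. Agostini, Medini and Zdomskyy \cite{AMZ} showed that the real exponents of countable crowded spaces are exactly the cardinals from $\mathfrak{p}$ to $\mathfrak{c}$.

Separating the two exponents is a problem in dimension theory. On a strongly zero-dimensional space every continuous real function is a uniform limit of continuous functions with values in the discrete sets $\frac1n\mathbb{Z}$, and so the exponents agree once they are infinite. A metrizable example must therefore have a base of clopen sets but positive covering dimension. The first such space is due to Roy \cite{Roy}, and Nyikos \cite{Ny} proved that it is not $\N$-compact. Mr\'owka \cite{Mr85} found $\N$-compact ones, and Kulesza \cite{Ku1} found ones that are also complete. We need a stronger form of this phenomenon, in which two closed sets resist separation by a large family of clopen sets at once.

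Our basic space, built in Section~\ref{ssec:ends}, is a subspace $G$ of a cylinder $[0,1]\times K$ which contains both ends of the cylinder. Given a cardinal $\mu$ of countable cofinality, we arrange that for any $\mu$ continuous functions $f:G\to\omega$ there is a single $x$ in $K$ with $f(0,x)=f(1,x)$ for all of them. Two features of the construction are borrowed. A point of $K$ is a sequence, in which each term is isolated unless the next term designates it as a limit. This is modeled on the spaces of Roy, Kulesza \cite{Ku2} and Mr\'owka \cite{Mr97}. Clopen sets are created by deleting dense sets of real coordinates, depending on the other coordinates, an idea going back to Dowker \cite{Dow}. The control over $\mu$ functions comes from an ideal, introduced in Section~\ref{ssec:null}, which satisfies a Baire category theorem although $\mu$ of its members never cover.

In Section~\ref{ssec:emb} we join a sequence of these cylinders end to end, with the cardinals $\mu$ increasing to some $\kappa$. The result is completely metrizable, and this keeps its real exponent down to $\kappa$. But for any $\kappa$ integer valued continuous functions, a diagonal argument gives a divergent sequence along which each of them is eventually constant. The same section shows that $K$ alone can be an example of weight $\aleph_1$, and ends with the answer to van Douwen's question.

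\section{Preliminaries}

Cardinals and their subsets carry the discrete topology. Standard facts on metrizable spaces can be found in \cite{Eng}. As usual, $\nonM$ is the least size of a non-meager set of reals, and $\covM$ is the least number of meager sets covering the reals.

\subsection{Closed Embeddings in Powers}\label{ssec:powers}

\paragraph{Embedding Families}
Let $E$ be $\R$ or $\omega$. A family $F$ of continuous maps $X\to E$ is an \emph{embedding family} if its diagonal $X\to E^F$ is a closed embedding. In that case any filter base on $X$ along which every $f\in F$ converges must itself converge. Conversely, if $F$ generates the topology and this implication holds for ultrafilters, then $F$ is an embedding family. A space of infinite weight $\kappa$ has at most $2^\kappa$ continuous maps to $\omega$, so if it is $\N$-compact then its integer exponent is at most $2^\kappa$.

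The next lemma is a standard consequence of completeness.

\begin{lem}\label{l:real}
Let $\kappa$ be either $\aleph_1$, or an uncountable strong limit cardinal of countable cofinality with no measurable cardinal below it. If $X$ is completely metrizable of weight $\kappa$, then $\ER(X)=\kappa$.
\end{lem}
\begin{proof}
First we find a family $\Gamma$ of $\kappa$ functions $\kappa\to\omega$ such that any ultrafilter on $\kappa$, along which each member of $\Gamma$ is bounded, is principal. For $\aleph_1$ this is due to Mycielski \cite{My}. Fix injections $e_\beta:\beta\to\omega$ for $\beta<\omega_1$, and let $g_\alpha(\beta)$ be $e_\beta(\alpha)$ if $\beta>\alpha$, and $e_{\alpha+1}(\beta)$ otherwise. A free ultrafilter along which every $g_\alpha$ is bounded, and so constant, contains no countable set. Two of the constants are equal, contradicting the injectivity of the $e_\beta$. In the singular case let $\kappa_n$ increase to $\kappa$, and let $\Gamma$ consist of $\alpha\mapsto\min\{n:\alpha<\kappa_n\}$ and all functions vanishing outside some $\kappa_n$. An ultrafilter as above contains some $\kappa_n$ and is countably complete, so it is principal.

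Fix a complete metric on $X$. For each $n$ take an open cover, by sets of diameter at most $2^{-n}$, which is the union of discrete families $\{V_{n,k,\alpha}:\alpha<\kappa\}$, for $k\in\omega$. Let $\phi_{n,k,\alpha}:X\to[0,1]$ have cozero set $V_{n,k,\alpha}$, and put $\phi_{n,k}=\sum_\alpha\phi_{n,k,\alpha}$. The $\kappa$ continuous functions
\[
\phi_{n,k,\alpha},\qquad \sum_\alpha g(\alpha)\phi_{n,k,\alpha}\quad(g\in\Gamma),\qquad \Big(\sum_k2^{-k}\phi_{n,k}\Big)^{-1}
\]
generate the topology. Suppose they all converge along an ultrafilter, and fix $n$. By the last function, some $\phi_{n,k}$ has a positive limit. So the ultrafilter contains $\bigcup_\alpha V_{n,k,\alpha}$ and induces an ultrafilter on $\kappa$, along which each $g\in\Gamma$ is bounded. Hence it contains one $V_{n,k,\alpha}$. Thus the ultrafilter is Cauchy, and converges. This shows $\ER(X)\le\kappa$, and the weight gives the reverse inequality.
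\end{proof}

\paragraph{Testing $\N$-Compactness}
A zero-dimensional space is $\N$-compact if and only if every ultrafilter of clopen sets with the countable intersection property has non-empty intersection \cite{Her}. Given such an ultrafilter $\cU$ on $X$, call a set \emph{negligible} if it is covered by countably many clopen sets that are not in $\cU$. The negligible sets form a $\sigma$-ideal, which does not contain $X$.

\begin{lem}\label{l:negl}
Let $X$ be metrizable, and let $\cU$ be an ultrafilter of clopen sets with the countable intersection property and $\bigcap\cU=\emptyset$.
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(i)] Every separable subspace of $X$ is negligible.
\item[(ii)] If $B\in\cU$, no cardinal $\le\mu$ is measurable, and $\phi:B\to\mu^\omega$ is continuous, then some fiber of $\phi$ has negligible complement in $X$.
\end{enumerate}
\end{lem}
\begin{proof}
The clopen sets outside $\cU$ cover $X$, so (i) follows from the Lindel\"of property. For (ii), the $k$th coordinate of $\phi$ carries $\cU$ to a countably complete ultrafilter on $\mu$. This is principal, say at $\zeta(k)$. The fiber $\phi^{-1}(\zeta)$ is then a countable intersection of members of $\cU$.
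\end{proof}

\subsection{Alphabets and Null Sets}\label{ssec:null}

\paragraph{Alphabets}
Let $\mu$ be an infinite cardinal, and let $Z=\mu^\omega$ with the product topology. If $\mu=\omega$ put $\cS=\{\omega\}$. Otherwise let $\cS$ consist of $\mu$ and all its countably infinite subsets. For $D\subseteq Z$ and $S\in\cS$ write $D_S=D\cap S^\omega$.

A \emph{$\mu$-alphabet} is a set $D\subseteq Z$ with maps $p:D\to D$ and $\tau:D\to\{0,1\}$ such that, for every $S\in\cS$:
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(A1)] every non-empty open subset of $S^\omega$ contains more than $|S|$ points of $D$;
\item[(A2)] if $S$ is countable, $s\in D_S$ and $i<2$, then $\{b\in D_S:p(b)=s,\ \tau(b)=i\}$ is non-meager in every non-empty open subset of $S^\omega$.
\end{enumerate}

\begin{lem}\label{l:alph}\
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(i)] If $\mu$ is uncountable with countable cofinality, then there is a $\mu$-alphabet of size $\mu^{\aleph_0}$.
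\item[(ii)] If $\nonM=\aleph_1<\mathfrak{c}$, then there is an $\omega$-alphabet of size $\aleph_1$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i) let $D=Z$. Then (A1) holds because $|S|^{\aleph_0}>|S|$ for all $S\in\cS$. For countable $S\in\cS$, the points with range exactly $S$ form a dense $G_\delta$ in $S^\omega$. Partition this Polish space into $\mathfrak{c}$ Bernstein sets, indexed by $S^\omega\times2$, and let $(p,\tau)$ give the index. Different sets $S$ give disjoint spaces, so the definitions do not conflict. On points with finite range define $p$ and $\tau$ arbitrarily. Bernstein sets are non-meager in every non-empty open set, so (A2) holds.

For (ii) identify $Z$ with the group $\mathbb{Z}^\omega$. A non-meager set of size $\aleph_1$ and a countable dense set together generate a subgroup of size $\aleph_1$ which is non-meager in every non-empty open set. Let $D$ be the union of $\aleph_1$ distinct cosets. Index these cosets by $D\times2$, and again let $(p,\tau)$ give the index.
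\end{proof}

\paragraph{Small Sets and Null Sets}
Fix a $\mu$-alphabet. Put $\Omega=Z^\omega=\mu^{\omega\times\omega}$, and $\Omega_S=(S^\omega)^\omega$ for $S\in\cS$. A \emph{basic} open subset of $\Omega$ is one given by a finite partial function from $\omega\times\omega$ to $\mu$. It meets $\Omega_S$ exactly when the values of that function lie in $S$. Hence only $|S|$ basic sets meet $\Omega_S$.

Call $N\subseteq D^\omega$ \emph{$S$-small} if there is a map $E:(D_S)^{<\omega}\to[D_S]^{\le|S|}$ such that
\[
\text{for every } z\in N\cap\Omega_S \text{ there is an } n \text{ with } z_n\in E(z\rest n).
\]
Call $N$ \emph{$S$-null} if it is $T$-small for all $T\in\cS$ with $T\subseteq S$. For countable $S$ this is the same as being $S$-small. We abbreviate `$\mu$-null' to \emph{null}, and note that a null set is $S$-null for every $S$. A statement holds \emph{$S$-a.e.\ on} $V\subseteq\Omega$ if the set of $z\in V\cap D^\omega$ where it fails is $S$-null. Again we omit $S$ when $S=\mu$. We need three facts.
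\begin{enumerate}[noitemsep,topsep=1pt]
\item[(N1)] A union of $|S|$ many $S$-small sets is $S$-small, and $D^\omega$ is not $S$-small. In particular the $S$-null sets form a $\sigma$-ideal.
\item[(N2)] A set $N$ is $S$-small if and only if its section $\{z:a\cat z\in N\}$ is $S$-small for all but at most $|S|$ many $a\in D_S$.
\item[(N3)] If $\mathcal{V}$ is a family of open sets and $N\cap V$ is $S$-null for every $V\in\mathcal{V}$, then $N\cap\bigcup\mathcal{V}$ is $S$-null.
\end{enumerate}
The first two follow directly from the definition and $|D_S|>|S|$. For (N3), given $T\subseteq S$, some $|T|$ members of $\mathcal{V}$ cover $\Omega_T\cap\bigcup\mathcal{V}$, and (N1) applies.

Say that $P\subseteq D^\omega$ is \emph{$S$-thick} in an open set $V$ if $V$ meets $\Omega_S$, and $P\cap V'$ is not $S$-null for any open $V'\subseteq V$ which meets $\Omega_S$. Here is the Baire category theorem for null sets.

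\begin{lem}\label{l:baire}
Let $S\in\cS$, $s\in D_S$ and $i<2$, and put
\[
Y=\{z\in D^\omega:p(z_0)=s,\ \tau(z_0)=i\}.
\]
Let $V$ be an open set meeting $\Omega_S$, and let $P_j\subseteq D^\omega$, for $j\in\omega$. If $(Y\cap V)\setminus\bigcup_jP_j$ is $S$-null, then some $P_j$ is $S$-thick in some open subset of $V$.

In particular, $V\cap D^\omega$ is not $S$-null.
\end{lem}
\begin{proof}
We may assume $V$ is basic. Suppose the conclusion fails. Let $O_j$ be the union of the open $V'\subseteq V$ for which $P_j\cap V'$ is $S$-null. Then $O_j\cap\Omega_S$ is dense in $V\cap\Omega_S$. By (N3) each $P_j\cap O_j$ is $S$-null, and hence so is $N=Y\cap\bigcap_jO_j$.

Choose a countable $T\in\cS$ such that $T\subseteq S$, $s\in T^\omega$, $V$ meets $\Omega_T$, and every $O_j\cap\Omega_T$ is dense in $V\cap\Omega_T$. If $S$ is countable take $T=S$. Otherwise obtain $T$ by closing off in $\omega$ steps: for each $j$, and each basic subset of $V$ with values among those already collected, add the values of a smaller basic set contained in $O_j$. Let $E$ witness that $N$ is $T$-small.

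Now work in $\Omega_T$, a countable power of the Polish space $T^\omega$. A \emph{box} is a product of non-empty open subsets of $T^\omega$, all but finitely many of them equal to $T^\omega$. We choose $z_n\in D_T$ and boxes $V_n$, starting with $V_0=V\cap\Omega_T$, so that for all $j$ the section $O_j^n=\{y:(z\rest n)\cat y\in O_j\}$ is dense in $V_n$. At step $n$ take a box $W\times V_{n+1}$, with first factor $W$, inside $V_n\cap O^n_n$. By the Kuratowski--Ulam theorem \cite[8.41]{Ke}, for comeager many $a\in W$ the section at $a$ of every $O_j^n$ is dense in $V_{n+1}$. As $E(z\rest n)$ is countable, by (A2) we can take $z_n$ to be such an $a$ in $D_T\setminus E(z\rest n)$, with $p(z_n)=s$ and $\tau(z_n)=i$.

For every $n$ the sequence $(z_n,z_{n+1},\dots)$ lies in the box chosen at step $n$, so $z\in O_n$. Thus $z\in N\cap\Omega_T$, contrary to the choice of $E$. For the last statement take every $P_j$ empty.
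\end{proof}

\paragraph{Tame Functions}
Let $g$ map $D^\omega$ to a countable set. Call $g$ \emph{tame} if the following holds for every $S\in\cS$, every value $k$ and every open $V\subseteq\Omega$: if $g^{-1}(k)\cap V$ is not $S$-null, then $g=k$ $S$-a.e.\ on some open $V'\subseteq V$ which meets $\Omega_S$.

\begin{lem}\label{l:thick}
If $g$ is tame and $g^{-1}(k)$ is $S$-thick in $V$, then $g=k$ $S$-a.e.\ on $V$.
\end{lem}
\begin{proof}
Otherwise $g^{-1}(k')\cap V$ is not $S$-null for some $k'\ne k$. Then $g=k'$ $S$-a.e.\ on an open subset of $V$ meeting $\Omega_S$, contradicting thickness.
\end{proof}

Fix, for the rest of the paper, disjoint countable dense sets $H_0,H_1\subseteq(0,1)$ of irrational numbers. Deleting either one disconnects the interval. The next lemma says that tame functions cannot make use of this when the set deleted is selected by $\tau$.

\begin{lem}\label{l:height}
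Let $I$ be $[0,1]$ or $(0,1]$. For $r\in I\cap\Q$ let $g_r$ map $D^\omega$ to a fixed countable discrete space. Suppose that
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(a)] the pair $(g_q,g_r)$ is tame for all $q,r\in I\cap\Q$, and
\item[(b)] for every $z$, the map $r\mapsto g_r(z)$ extends continuously over $I\setminus H_{\tau(z_0)}$.
\end{enumerate}
Then $g_q=g_r$ a.e., for all $q,r\in I\cap\Q$.
\end{lem}
\begin{proof}
By (a) each $g_r$ is tame. For $t\in I$ let $L_t$ be the set of $z$ such that $r\mapsto g_r(z)$ is constant on the rationals in some neighborhood of $t$. By (b), $z\in L_t$ whenever $t\notin H_{\tau(z_0)}$.

Let $t\in H_0\cup H_1$, and pick $i$ with $t\notin H_i$. The countably many sets
\[
P_{j,k}=\{z:g_r(z)=k\text{ for all }r\in I\cap\Q\text{ with }|r-t|<1/j\}
\]
cover $\{z:\tau(z_0)=i\}$. By Lemma~\ref{l:baire}, every non-empty open set contains an open $V_0$ in which some $P_{j,k}$ is $\mu$-thick. Applying Lemma~\ref{l:thick} to each $g_r$ with $|r-t|<1/j$, we see that almost every $z\in V_0$ is in $P_{j,k}$, and so in $L_t$. By (N3) there is a dense open set $O_t$ almost all of whose points are in $L_t$.

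Suppose now that $g_q\ne g_r$ on a non-null set. By (a) there is a non-empty open $V$ on which $g_q\ne g_r$ a.e. None of the nowhere dense sets $D^\omega\setminus O_t$ is $\mu$-thick in an open set. So, by Lemma~\ref{l:baire}, the set $D^\omega\cap V\cap\bigcap_{t\in H_0\cup H_1}O_t$ is not null. Hence it contains a $z$ with $g_q(z)\ne g_r(z)$ which lies in $L_t$ for all $t\in H_0\cup H_1$. This $z$ lies in $L_t$ for every $t\in I$, contradicting the connectedness of $I$.
\end{proof}

\section{The Minimum Size of Embedding Families}

\subsection{How Many Functions Separate the Ends?}\label{ssec:ends}

\paragraph{The Spaces $K$ and $G$}
Fix a $\mu$-alphabet $D$. Write an element of $(D\times[0,1])^\omega$ as $x=((z_i,u_i))_{i\in\omega}$, and call the $u_i$ its \emph{heights}. Let $K$ be the set of those $x$ such that for every $i$:
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(K1)] if $u_i=0$, then $u_{i+1}>0$ and $z_i=p(z_{i+1})$;
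\item[(K2)] if $u_{i+1}>0$, then $u_i\notin H_{\tau(z_{i+1})}$;
\item[(K3)] if $u_{i+1}<1$ and $u_{i+2}>0$, then $u_i\notin H_{\tau(z_{i+2})}$.
\end{enumerate}
Give $K$ the coarsest topology in which all the maps $z_i:K\to Z$ and $u_i:K\to[0,1]$ are continuous, and all the sets
\[
C(i,a)=\{x\in K:z_i=a,\ u_i>0\}\qquad(i\in\omega,\ a\in D)
\]
are clopen. Let $G$ be the subspace of $[0,1]\times K$ consisting of the pairs $(t,x)$ for which (K2) and (K3) also hold at $i=-1$, with $u_{-1}=t$. Note that $G$ contains $\{t\}\times K$ for every rational $t\in[0,1]$.

Define $\pi:K\to\Omega$ by $\pi(x)=(z_i)_i$. This map is continuous. Its fibers are second countable, because each meets only countably many of the $C(i,a)$. For $z\in D^\omega$ put $\bar z=((z_i,1))_i$. These points form a closed subspace of $K$ which is a countable power of an infinite discrete space. So $K$ is not locally compact.

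\begin{lem}\label{l:metr}
The spaces $K$ and $G$ are completely metrizable, and $K$ has weight $|D|$.
\end{lem}
\begin{proof}
Let $J$ be the metric hedgehog with spines indexed by $D$, and write $[a,u]$ for the point at height $u$ on spine $a$. It is a complete metric space of weight $|D|$. For $x\in K$ let $w_i(x)=u_{i+1}$ if $x\in C(i,p(z_{i+1}))$, and $w_i(x)=0$ otherwise. Define an injection
\[
e:K\to P=(Z\times J\times[0,1])^\omega,\qquad e(x)=\big(z_i,[z_i,u_i],w_i(x)\big)_i.
\]
The first two kinds of coordinates are clearly continuous. The function $w_i$ is continuous at points where $u_{i+1}=0$, since $0\le w_i\le u_{i+1}$. On the open set $C(i+1,b)$ it is $u_{i+1}$ times the characteristic function of the clopen set $C(i,p(b))$. So $e$ is continuous.

In the topology induced by $e$, the $z_i$ and $u_i$ are continuous and each $C(i,a)$ is open. To see that $C(i,a)$ is also closed, take $x$ outside it. If $z_i\ne a$, use the continuity of $z_i$. Otherwise $u_i=0$, so $x\in C(i+1,b)$ for some $b$ with $p(b)=a$. Then $C(i+1,b)\cap\{w_i<u_{i+1}\}$ is a neighborhood of $x$ missing $C(i,a)$. Hence $e$ is an embedding. The weight of $P$ is $|D|$, and the $C(0,a)$ are disjoint, non-empty and open, so $K$ has weight $|D|$.

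For a point of $P$ let $u_i$ denote the height of its $i$th hedgehog coordinate. The point is in $e(K)$ exactly when, for every $i$, the following hold: $z_i$ names the spine of that coordinate if $u_i>0$; the coordinate $w_i$ has its prescribed value; and (K1)--(K3) hold at $i$. In the last two requirements we read letters of positive height from their spines. Fix $i$, and split $P$ into eight $G_\delta$ sets according to which of $u_i,u_{i+1},u_{i+2}$ vanish. On each piece the spines at the non-vanishing heights are locally constant. So on each piece (K2) and (K3) are $G_\delta$ conditions, and the others are closed conditions. It follows that $e(K)$ is a $G_\delta$ in $P$.

Finally, the sets $\{x:u_i>0,\ \tau(z_i)=j\}$ are open in $K$ and the $H_j$ are countable. Hence $G$ is a $G_\delta$ in $[0,1]\times K$.
\end{proof}

\begin{lem}\label{l:cut}
The space $K$ is zero-dimensional. Every point of $K$ has a clopen neighborhood $Q$ such that $G\cap(H_j\times Q)=\emptyset$ for some $j<2$.
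\end{lem}
\begin{proof}
Fix $x\in K$ and $i\ge-1$. If $u_{i+1}(x)>0$, let $b=z_{i+1}(x)$ and $Q=C(i+1,b)$. Otherwise $u_{i+2}(x)>0$. In this case let $b=z_{i+2}(x)$, pick $h\in H_{\tau(b)}$, and let $Q=C(i+2,b)\cap\{u_{i+1}<h\}$, which is clopen by (K2). In either case $Q$ is a clopen neighborhood of $x$ over which $u_i$ takes no value in $H_{\tau(b)}$, by (K2) or (K3) respectively.

For $i=-1$ this is the second assertion. For $i\ge0$ it gives clopen neighborhoods of $x$ on which $u_i$ varies arbitrarily little. Since $Z$ is zero-dimensional and the $C(i,a)$ are clopen, $K$ is zero-dimensional.
\end{proof}

\paragraph{Continuous Functions are Tame}
For a function $f$ on $K$, define $\bar f$ on $D^\omega$ by $\bar f(z)=f(\bar z)$. The following theorem is the main step in the paper.

\begin{thm}\label{th:tame}
If $f$ is a continuous map from $K$ to a countable discrete space, then $\bar f$ is tame.
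\end{thm}
\begin{proof}
We first set up an induction. Let $\Lambda=D\times(\Q\cap(0,1])$. For $\ell\in\Lambda$ the map $x\mapsto\ell\cat x$ takes $K$ continuously into $K$, and we put $f_\ell(x)=f(\ell\cat x)$. Let $\cF_0$ be the class of constant functions. For $\alpha>0$ let $\cF_\alpha$ be the class of continuous $f$, into countable discrete spaces, such that every $f_\ell$ is in $\bigcup_{\beta<\alpha}\cF_\beta$. These classes increase, and by induction each is closed under forming pairs $(f,f')$.

Every continuous $f$ is in some $\cF_\alpha$. If not, we could choose $\ell_0,\ell_1,\ldots$ in $\Lambda$ so that none of the iterated sections $f_{\ell_0},(f_{\ell_0})_{\ell_1},\ldots$ is in any class. But $(\ell_i)_i$ is a point of $K$, and continuity at that point makes one of these sections constant.

Constant functions are tame. So let $f\in\cF_\alpha$, where $\alpha>0$, and assume the theorem for the earlier classes. For $(a,r)\in\Lambda$ put
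\[
g_{a,r}(z)=f\big((a,r)\cat\bar z\big)\qquad\text{and}\qquad g_a=g_{a,1},
\]
so that $\bar f(a\cat z)=g_a(z)$. By the inductive hypothesis all pairs $(g_{a,q},g_{a,r})$ are tame. For fixed $a$ and $z$, the map $u\mapsto(a,u)\cat\bar z$ takes $(0,1]\setminus H_{\tau(z_0)}$ continuously into $K$; here (K3) is vacuous since the heights of $\bar z$ are $1$. Lemma~\ref{l:height} now gives
\begin{equation}\label{eq:height}
g_{a,r}=g_a\quad\text{a.e.,}\qquad\text{for every }(a,r)\in\Lambda.
\end{equation}

\smallskip\noindent
\textbf{Claim.} \emph{Let $S\in\cS$, let $k$ be a value, and let $W\subseteq Z$ and $V\subseteq\Omega$ be open. Suppose there are more than $|S|$ points $a\in D_S\cap W$ for which $g_a^{-1}(k)\cap V$ is not $S$-null. Then there are $s\in D_S$, an open $W_0$ with $s\in W_0\subseteq W$, and an open $V_0\subseteq V$ meeting $\Omega_S$, such that $g_a=k$ $S$-a.e.\ on $V_0$ for every $a\in(D\cap W_0)\setminus\{s\}$.}

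\smallskip
Note that the conclusion applies also to points $a$ outside $D_S$. To prove the claim, for each $a$ as in the hypothesis use tameness to pick a basic subset of $V$, meeting $\Omega_S$, on which $g_a=k$ $S$-a.e. One basic set $V'$ is picked for a set $A$ of more than $|S|$ points. Since $S^\omega$ has weight $|S|$, the set $A$ is not discrete. So there are $s\in A$ and $a_m\in A\setminus\{s\}$, for $m\ge1$, with $a_m\to s$.

Let $z\in D^\omega$ satisfy $p(z_0)=s$. Then $x_z=(s,0)\cat\bar z$ is in $K$, and
\begin{equation}\label{eq:conv}
(b_m,1/m)\cat\bar z\ \longrightarrow\ x_z\qquad\text{whenever } b_m\in D\setminus\{s\}\text{ and }b_m\to s.
\end{equation}
Indeed all coordinates converge, and each $C(0,a)$ omits $x_z$ and all but finitely many terms of the sequence.

By (\ref{eq:height}), $S$-almost every $z\in V'$ has $g_{a_m,1/m}(z)=k$ for all $m$. If such a $z$ also has $p(z_0)=s$, then $f(x_z)=k$ by (\ref{eq:conv}). Using (\ref{eq:conv}) again, this $z$ must belong to one of the sets
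\[
P_j=\{z:g_{a,1/j}(z)=k\text{ for all }a\in D\setminus\{s\}\text{ with }a\rest j=s\rest j\}\qquad(j\ge1).
\]
By Lemma~\ref{l:baire}, some $P_j$ is $S$-thick in an open $V_0\subseteq V'$. Let $W_0=\{a\in W:a\rest j=s\rest j\}$. For $a\in(D\cap W_0)\setminus\{s\}$, Lemma~\ref{l:thick} gives $g_{a,1/j}=k$ $S$-a.e.\ on $V_0$. With (\ref{eq:height}) this proves the claim.

\smallskip
Now suppose $U$ is open and $N=\bar f^{-1}(k)\cap U$ is not $S$-null. By (N3) we may assume $U=W\times V$, where $W\subseteq Z$ and $V\subseteq\Omega$ are open. We check the hypothesis of the claim. If $N$ is not $S$-small, it holds by (N2). Otherwise $S=\mu$ is uncountable, and $N$ is not $T$-small for some countable $T\in\cS$. Then the claim applies to $T$. Its conclusion, with the last part of Lemma~\ref{l:baire}, shows that $g_a^{-1}(k)\cap V$ is not $T$-null, and hence not null, for all but one of the points $a\in D$ in some non-empty open subset of $W$. By (A1) there are more than $\mu$ such points, so the hypothesis holds for $S=\mu$.

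Take $s$, $W_0$ and $V_0$ from the claim for $S$. The open set $W_0\times V_0\subseteq U$ meets $\Omega_S$. The set of its points at which $\bar f\ne k$ has an $S$-null section at every $a\ne s$. By (N2), applied to each $T\in\cS$ contained in $S$, that set is $S$-null. So $\bar f$ is tame.
\end{proof}

\begin{cor}\label{cor:ends}
There is an ideal $\cI$ of subsets of $K$, closed under unions of $\mu$ sets and not containing $K$, such that for every continuous $f:G\to\omega$,
\[
\{x\in K:f(0,x)\ne f(1,x)\}\in\cI.
\]
\end{cor}
\begin{proof}
Let $\cI$ consist of the $A\subseteq K$ for which $\{z:\bar z\in A\}$ is $\mu$-small. By (N1) it has the first two properties. Given $f$, put $g_r(z)=f(r,\bar z)$ for rational $r\in[0,1]$. The maps $x\mapsto(f(q,x),f(r,x))$ are continuous on $K$, so the pairs $(g_q,g_r)$ are tame by Theorem~\ref{th:tame}. Also $(t,\bar z)\in G$ for every $t\in[0,1]\setminus H_{\tau(z_0)}$. By Lemma~\ref{l:height}, $g_0=g_1$ a.e.
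\end{proof}

\subsection{How Many Functions Give a Closed Embedding?}\label{ssec:emb}

\paragraph{The \textsc{ZFC} Case - A Telescope}
Let $\kappa$ be an uncountable strong limit cardinal of countable cofinality, with no measurable cardinal below it, such that $\lambda^{+\omega}<\kappa$ for all infinite $\lambda<\kappa$. For instance, $\kappa$ could be $\beth_{\omega\cdot\omega}$. Choose uncountable cardinals $\mu_n$ of countable cofinality, with supremum $\kappa$, such that $\mu_n^{\aleph_0}\le\mu_{n+1}$. Apply Section~\ref{ssec:ends} to the $\mu_n$-alphabet of Lemma~\ref{l:alph}(i), obtaining $K_n$, $G_n$, $\pi_n$ and $\cI_n$. Both the weight and the cardinality of $K_n$ are $\mu_n^{\aleph_0}$.

Let $X$ be the set of all finite sequences
\[
(r;x_0,\dots,x_{\lceil r\rceil}),\qquad r\in[0,\infty),\quad x_n\in K_n,
\]
such that
\begin{equation}\label{eq:tel}
(r-n,x_n)\in G_n\qquad\text{whenever } n\le r\le n+1.
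\end{equation}
This is no restriction when $r$ is an integer. The coordinate $x_n$ is defined exactly on the set $\{r>n-1\}$. Give $X$ the coarsest topology in which $r$ is continuous and each $x_n$ is continuous on its domain.

\begin{lem}\label{l:telmetr}
The space $X$ is completely metrizable, has weight $\kappa$, and is not locally compact.
\end{lem}
\begin{proof}
Using a bounded complete metric, regard $K_n$ as a closed bounded subset of a Banach space $L_n$. Define $\widehat X$ like $X$, but omitting (\ref{eq:tel}). Send a point of $\widehat X$ to $(r,(v_n)_n)\in[0,\infty)\times\prod_nL_n$, where $v_n=(r-n+1)x_n$ if $r>n-1$, and $v_n=0$ otherwise. This map is continuous because the $K_n$ are bounded. It is an embedding because $x_n$ is recovered continuously from $r$ and $v_n$. Its image is closed because the $K_n$ are closed and bounded. So $\widehat X$ is completely metrizable. Each $G_n$ is a $G_\delta$ in $[0,1]\times K_n$, so $X$ is a $G_\delta$ in $\widehat X$.

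By its definition $X$ has weight at most $\kappa$. The closed subspace $\{r=n\}$ is a copy of $K_0\times\dots\times K_n$. Hence the weight is exactly $\kappa$, and $X$ is not locally compact.
\end{proof}

\begin{lem}\label{l:telN}
The space $X$ is $\N$-compact.
\end{lem}
\begin{proof}
Suppose $Q\subseteq K_n$ is clopen, $h\in(0,1)$, and $G_n$ misses $\{h\}\times Q$. Then
\[
B(n,Q,h)=\{r>n+h,\ x_n\in Q\}=\{r\ge n+h,\ x_n\in Q\}
\]
is clopen in $X$. By Lemma~\ref{l:cut}, each point of $K_n$ is in a clopen $Q$ for which a countable dense set of $h$ is available.

We first show that $X$ is zero-dimensional. Take a point $\xi$, with $r(\xi)=\rho$, and $\varepsilon>0$. If $\rho=0$ let $B=X$. Otherwise take $n$ with $n<\rho\le n+1$, and let $B$ be a set $B(n,Q,h)$ containing $\xi$ with $n+h>\rho-\varepsilon$. Every coordinate defined at $\xi$ is defined and continuous on $B$. Next let $m=\lfloor\rho\rfloor$, and take a set $B(m,Q',h')$ with $x_m(\xi)\in Q'$ and $\rho<m+h'<\rho+\varepsilon$. Then
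\[
\big(B\cap\{x_m\in Q'\}\big)\setminus B(m,Q',h')
\]
is a clopen neighborhood of $\xi$ on which $|r-\rho|<\varepsilon$. Restricting the coordinates defined at $\xi$ to clopen sets, we get a clopen base at $\xi$.

Suppose now that $\cU$ is as in Lemma~\ref{l:negl}. We find sets $B_n\in\cU$ with $B_n\subseteq\{r>n-1\}$, which contradicts the countable intersection property. Let $B_0=X$. Given $B_n$, apply Lemma~\ref{l:negl}(ii) to the map $(\pi_0(x_0),\dots,\pi_n(x_n))$, which takes $B_n$ into a countable power of $\mu_n$. We obtain a set $A\subseteq B_n$, with negligible complement, on which each $x_m$, for $m\le n$, stays in one fiber of $\pi_m$. These fibers are second countable. So $A\cap\{r\le n\}$ is separable, and hence negligible. Further, the values of $x_n$ on $A$ are covered by countably many clopen sets $Q$ as in Lemma~\ref{l:cut}. So $A\cap\{r>n\}$ is covered by countably many sets $B(n,Q,h)$. As $X$ is not negligible, one of these is in $\cU$, and we let it be $B_{n+1}$.
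\end{proof}

\begin{thm}\label{th:zfc}
For this space $X$ we have $\ER(X)=\kappa<\EN(X)\le2^\kappa$.
\end{thm}
\begin{proof}
Lemmas~\ref{l:real} and~\ref{l:telmetr} give $\ER(X)=\kappa$, and Lemma~\ref{l:telN} gives $\EN(X)\le2^\kappa$. Let $F$ be a family of at most $\kappa$ continuous maps $X\to\omega$. We show that $F$ is not an embedding family. Write $F$ as an increasing union of sets $F_n$ with $|F_n|\le\mu_n$.

We choose sets $A_n\subseteq K_n$, with $A_n\notin\cI_n$, and points $x_n\in A_n$. Let $A_0=K_0$. Suppose $x_0,\dots,x_{n-1}$ and $A_n$ have been chosen. For each $y\in K_{n+1}$ the map
\[
(t,x)\longmapsto(n+t;x_0,\dots,x_{n-1},x,y),
\]
with $y$ omitted when $t=0$, takes $G_n$ continuously into $X$. Compose it with each member of $F_n$, and apply Corollary~\ref{cor:ends}. As $|F_n|\le\mu_n$ and $A_n\notin\cI_n$, there is an $x(y)\in A_n$ such that
\[
f(n;x_0,\dots,x_{n-1},x(y))=f(n+1;x_0,\dots,x_{n-1},x(y),y)\qquad\text{for all }f\in F_n.
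\]
There are at most $|K_n|\le\mu_{n+1}$ possibilities for $x(y)$. So for some $x_n\in A_n$ the set $A_{n+1}=\{y:x(y)=x_n\}$ is not in $\cI_{n+1}$. This completes the recursion.

Let $\xi_n=(n;x_0,\dots,x_n)$. Since $x_{n+1}\in A_{n+1}$, we have $f(\xi_n)=f(\xi_{n+1})$ for all $f\in F_n$. So every member of $F$ is eventually constant along $(\xi_n)_n$. But $r(\xi_n)=n$, and the sequence does not converge in $X$.
\end{proof}

\paragraph{Weight $\aleph_1$ - The Largest Possible Gap}
A zero-dimensional space with countable real exponent is Polish, and so embeds as a closed subspace of $\omega^\omega$. Thus $\aleph_1$ is the least infinite real exponent that an $\N$-compact space with different exponents could have. It can be attained.

\begin{thm}\label{th:omega1}
Assume $\nonM=\aleph_1<\covM$. Then there is a completely metrizable space $K$, which is not locally compact, such that
\[
\ER(K)=\aleph_1\qquad\text{and}\qquad\covM\le\EN(K)\le2^{\aleph_1}.
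\]
\end{thm}
\begin{proof}
Build $K$ from the $\omega$-alphabet $D$ of Lemma~\ref{l:alph}(ii). By Lemmas~\ref{l:real} and~\ref{l:metr}, $\ER(K)=\aleph_1$. The space $K$ is zero-dimensional and $\pi$ has separable fibers. So an ultrafilter as in Lemma~\ref{l:negl} would make $K$ negligible. Hence $K$ is $\N$-compact, and $\EN(K)\le2^{\aleph_1}$.

Let $F$ be a family of fewer than $\covM$ continuous maps $K\to\omega$. For $f\in F$ let $O_f$ be the union of the open subsets of $\Omega$ on which $\bar f$ is a.e.\ constant. By Lemma~\ref{l:baire} and Theorem~\ref{th:tame}, $O_f$ is dense. Here $\Omega$ is a copy of the Baire space and $|D|<\covM$, so there is a $\zeta\in\bigcap_{f\in F}O_f$ with $\zeta_0\notin D$. Consider the sets
\[
\{\bar z:z\in(V\cap D^\omega)\setminus N\},
\]
where $V$ is an open neighborhood of $\zeta$ and $N$ is null. By Lemma~\ref{l:baire} they form a filter base on $K$, and each $f\in F$ is constant on one of them. A limit $x$ of this filter base would satisfy $\pi(x)=\zeta$, which is impossible as $\pi(K)\subseteq D^\omega$. So $F$ is not an embedding family.
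\end{proof}

The two theorems leave the following open.

\begin{qu}
Is there, in \textsc{ZFC}, a metrizable space with $\ER<\EN<\infty$ whose real exponent is $\aleph_1$, or $\mathfrak{c}$? Is $\EN(X)$ always equal to $2^\kappa$ in Theorem~\ref{th:zfc}?
\end{qu}

\paragraph{Van Douwen's Question}
Question~8.17 of \cite{vD} asks for a space $X$, preferably metrizable, which is not locally compact and satisfies $\ER(X)<\EN(X)<\infty$. The condition on local compactness excludes trivial examples with a finite exponent, such as the Cantor set. The answer is positive, with no additional axioms.

\begin{thm}\label{th:vD}\
\begin{enumerate}[noitemsep,topsep=1pt]
\item[(i)] There is a completely metrizable space $X$, not locally compact, such that $\ER(X)=\beth_{\omega\cdot\omega}<\EN(X)<\infty$.
\item[(ii)] Let $\lambda$ be an infinite cardinal with $\lambda^{\aleph_1}=\lambda$. After adding $\lambda$ Cohen reals there is a completely metrizable space $K$, not locally compact, such that $\ER(K)=\aleph_1$ and $\EN(K)=2^{\aleph_1}=\lambda$.
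\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is Lemma~\ref{l:telmetr} and Theorem~\ref{th:zfc}, with $\kappa=\beth_{\omega\cdot\omega}$. In the extension of part (ii) we have $\nonM=\aleph_1$ and $\covM=\lambda$ (see \cite[Section~11.3]{Bl}), and counting names gives $2^{\aleph_1}=\lambda$. Now apply Theorem~\ref{th:omega1}.
\end{proof}

\end{document}
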